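\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\J}{\mathcal J}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Mt}{\widetilde{\mathcal M}}
\newcommand{\Jt}{\widetilde{\mathcal J}}
\newcommand{\Dt}{\widetilde{\mathcal D}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sect}[2]{\par\vspace{0.3in}\S #1. {\bf #2}\par\nobreak\medskip}
\newenvironment{claim}[1]{\par\medbreak{\bf #1.}\enspace\itshape}{\par\medbreak}
\newcommand{\Proof}{\par\noindent{\bf Proof}.\par\nobreak}
\newcommand{\QED}{\begin{flushright}Q.E.D\end{flushright}}
\newcommand{\Remarks}{\par\noindent\underline{Remarks}.\par\nobreak}

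\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\bf DARBOUX COORDINATES, DELIGNE COHOMOLOGY,}
\bigskip
\centerline{\large\bf AND CALABI-YAU THREEFOLDS}

\sect{0}{Introduction}

In this note we give a short construction of the integrable system which
Donagi and Markman attach to a complete family of Calabi-Yau threefolds.
Their result has three parts, Theorems 3, 4 and 5 of [DM1]. Over the moduli
space $\Mt$ of threefolds with a holomorphic volume form, the intermediate
Jacobians are the Lagrangian fibers of a holomorphic symplectic manifold
$\Jt$; the Abel-Jacobi images of families of $1$-cycles are isotropic; and
both statements extend to the relative Deligne cohomology, where the
symplectic form is the symplectification of a contact structure. We prove
all three parts, under the original hypotheses.

The earlier proofs known to us pass through the cotangent bundle. One
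identifies $T\Mt$ with the Hodge bundle $F^2$, dualizes to write $\Jt$ as a
quotient of $T^*\Mt$, and checks that the lattice consists of closed
$1$-forms. This argument is in [DM1], next to the cubic condition. Variants
appear in [DM2], [C], and in terms of special geometry in [F]; the most
economical versions we have seen are those of [dAM] and [Be1], [Be2]. It
produces the $2$-form on $\Jt$ quickly, but the full theorem then takes three
more arguments in [DM1]. The Liouville form does not descend, and has to be
corrected. Isotropy is proved by differentiating integrals over chains with
moving boundary. Finally, the other components of Deligne cohomology are
reached by translating by algebraic cycles, whose existence rests on the
Lefschetz theorem.

We go in the opposite direction and begin with the contact form. It is the
value, on the identity map, of a first order operator $\delta$ which exists
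for every family, so there is nothing to descend or to glue. Serre duality
provides coordinates in which this form reads $dz+\sum p_i\,dq_i$, and the
integrable system can be read off from that expression. This is done for
intermediate Jacobians in \S1. In \S2 we write $\delta$ as a coboundary map.
It is then defined on all components of Deligne cohomology at once, and it
kills cycle classes by exactness. Neither the identification with $T^*\Mt$,
nor the cubic condition, nor any of the three further arguments is used.

The operator $\delta$ is classical. On intermediate Jacobians, $\delta\nu=0$
is Griffiths' equation for a normal function. Donagi and Markman observe,
after constructing their system, that this equation describes the contact
distribution on the Jacobians and could serve to define it ([DM1], Remark (2)
after Theorem 4). That remark is our starting point. The description of the
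Gauss-Manin connection as a coboundary is due to Katz and Oda [KO], and the
principle that classes on the total space give horizontal normal functions
comes from Zucker [Z] and El Zein--Zucker [EZ]. Contact geometry entered the
study of Calabi-Yau periods with Bryant and Griffiths [BG]. What we have not
seen elsewhere is the use of this coboundary as the definition of the
structure on Deligne cohomology, and the direct proof of non-degeneracy by
Darboux coordinates.

\sect{1}{Darboux coordinates.}

Our aim in this section is to construct the integrable system on the
intermediate Jacobians. A {\it Calabi-Yau threefold} is a compact connected
K\"ahler threefold $X$ with trivial canonical bundle and
$h^{1,0}=h^{2,0}=0$. A {\it family} is a proper holomorphic submersion
$\chi:\X\to B$ of complex manifolds whose fibers $X_b$ are such threefolds.

Let $\HH=R^3\chi_*\C\otimes\OO_B$, with its Hodge filtration $F^\bullet$ and
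Gauss-Manin connection $\nabla$, and put
$$\V:=\HH/F^2,\qquad \E:=F^1/F^2=R^2\chi_*\Omega^1_{\X/B},\qquad
\LL:=\HH/F^1=R^3\chi_*\OO_\X .$$
Thus $\LL=\V/\E$ is a line bundle. We write $\bar v$ for the image in $\LL$
of a section $v$ of $\HH$ or $\V$. The {\it relative intermediate Jacobian}
$\pi:\J\to B$ is the quotient of $\V$ by the image of $R^3\chi_*\Z$. Its
fibers are compact complex tori.

We recall Griffiths' description of $\nabla$ ([G1], [KO]): it maps $F^2$ into
$\Omega^1_B\otimes F^1$, and for $\xi\in T_bB$ the map $\E_b\to\LL_b$ induced
by $\nabla_\xi$ is, up to sign, cup product with the Kodaira-Spencer class of
$\xi$. By the first assertion, $\nabla$ induces an additive operator
$$\delta:\V\to\Omega^1_B\otimes\LL,\qquad
\delta(fv)=df\otimes\bar v+f\,\delta v\quad (f\in\OO_B).\leqno(1)$$
It kills flat sections, so it is also defined on sections of $\J$. Like
$\nabla$ and $F^\bullet$, it commutes with base change.

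A family $\X\to\M$ is {\it complete} if its Kodaira-Spencer map
$T_b\M\to H^1(T_{X_b})$ is bijective for every $b$. By the unobstructedness
of Calabi-Yau moduli [Bo,Ti,To], these are the complete families of [DM1].
Completeness will be used only through the following lemma.

\begin{claim}{Lemma 1}
For a complete family, $\delta:\E\to\Omega^1_\M\otimes\LL$ is an isomorphism
of vector bundles.
\end{claim}

\Proof
The map is $\OO_\M$-linear by (1). On the fiber corresponding to $X$ it is
given by the cup product
$$H^1(T_X)\otimes H^2(\Omega^1_X)\to H^3(\OO_X).$$
As the canonical bundle is trivial, this pairing is perfect by Serre duality.
\QED

Fix a complete family, and let $h=\dim\M$. A holomorphic map $u:B\to\J$ is
the same as a map $B\to\M$ together with a section of the relative Jacobian of
the pulled back family. So $\delta u$ is defined; it is a $1$-form on $B$ with
values in the pullback of $\LL$. We apply this to the identity map of $\J$,
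and set $\theta:=\delta(\id_\J)$. Compatibility with base change gives
$$u^*\theta=\delta u\qquad\hbox{for every } u:B\to\J.\leqno(2)$$

Let $\Mt$ be the space of pairs $(b,s)$, where $b\in\M$ and $s$ is a
{\it gauge}, i.e.\ a non-zero holomorphic $3$-form on $X_b$. The pairing
$\langle s,v\rangle:=\int_{X_b}s\wedge v$ depends only on $\bar v$, and it
identifies $\Mt$ with the complement of the zero section in $\LL^*$. On
$\Jt:=\J\times_\M\Mt$ we therefore have global holomorphic forms
$$\tau:=\langle s,\theta\rangle,\qquad \sigma:=d\tau.\leqno(3)$$

\begin{claim}{Theorem 1}
The form $\sigma$ is symplectic, and the fibers of $\Jt\to\Mt$ are
Lagrangian; that is, $\Jt\to\Mt$ is an analytically completely integrable
Hamiltonian system. The kernel $\kappa$ of $\theta$ is a contact structure on
$\J$, and $(\Jt,\sigma)$ is its symplectification.
\end{claim}

\Proof
On a small open set $U\subset\M$, take coordinates $q_1,\dots,q_h$ and a flat
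section $\gamma$ of $\HH$ such that $\bar\gamma$ has no zeros. By Lemma 1
there is a frame $w_1,\dots,w_h$ of $\E$ with
$\delta w_i=dq_i\otimes\bar\gamma$. Then $\gamma,w_1,\dots,w_h$ is a frame of
$\V$, so
$$u:U\times\C^{h+1}\to\J|_U,\qquad u(q,z,p):=\Big[z\gamma+\sum p_iw_i(q)\Big]$$
is a surjective local isomorphism. Since $\delta\gamma=0$ and $\bar w_i=0$,
formulas (2) and (1) give
$$u^*\theta=\delta u=\Big(dz+\sum p_i\,dq_i\Big)\otimes\bar\gamma.\leqno(4)$$
Hence $\kappa$ is a contact structure.

The nowhere vanishing function $\lambda:=\langle s,\gamma\rangle$ completes
the $q_i$ to a coordinate system on $\Mt$. So
$(\lambda,q_i,z,\lambda p_i)$ are local coordinates on $\Jt$, and by (4),
$$\tau=\lambda\,dz+\sum\lambda p_i\,dq_i,\qquad
\sigma=d\lambda\wedge dz+\sum d(\lambda p_i)\wedge dq_i .$$
This is the standard symplectic form, and the fibers, on which $\lambda$ and
the $q_i$ are constant, are Lagrangian. Finally,
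$(x,s)\mapsto\langle s,\theta_x\rangle$ identifies $\Jt$ with the manifold of
non-zero covectors on $\J$ which annihilate $\kappa$, and $\tau$ with its
tautological $1$-form. This is the definition of the symplectification.
\QED

\Remarks
(1) Trivialize $\HH$ by flat sections over an open set
$\widetilde U\subset\Mt$, so that $\Jt$ is locally a quotient of
$\widetilde U\times H^3(X,\C)$. If $v$ denotes the second projection, the
definitions say that $\tau$ and $\sigma$ pull back to
$$\tau=\langle s,dv\rangle,\qquad\sigma=\langle ds\wedge dv\rangle.\leqno(5)$$
The first formula is the one which Donagi and Markman derive for their
$1$-form, in the remark cited in \S0. So the system of Theorem 1 is theirs.
By (2), the integral manifolds of $\theta$ are exactly the solutions of
Griffiths' equation $\delta\nu=0$. The zero section is one of them.

(2) An integral class $\gamma$ gives the loop $t\mapsto[t\gamma]$,
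$0\le t\le1$, in each fiber. By (5), the integral of $\tau$ over this loop is
$\langle s,\gamma\rangle$: the action variables are the periods of $s$.
Contraction of $\sigma$ with the vertical vector field $\gamma$ gives
$-d\langle s,\gamma\rangle$. Thus $h+1$ periods are independent commuting
Hamiltonians wherever the corresponding classes form a basis of $\V$.

(3) The cubic of the system can also be read from (5). The form $\sigma$
identifies a tangent vector $\xi$ of $\Mt$ with $\nabla_\xi s\in F^2=\V^*$.
The derivative along $\xi$ of the period map of the tori is the bilinear form
$(a,b)\mapsto\langle\nabla_\xi a,b\rangle$ on $F^2$. So the cubic is
$$\langle\nabla_\xi\nabla_\eta s,\nabla_\zeta s\rangle
=\langle s,\nabla_\zeta\nabla_\xi\nabla_\eta s\rangle ,$$
which is Yukawa's. The equality is obtained by differentiating
$\langle\nabla_\xi\nabla_\eta s,s\rangle=0$, which holds because
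$\nabla_\xi\nabla_\eta s\in F^1$.

\sect{2}{Deligne cohomology.}

In this section we extend the system to Deligne cohomology and prove the
statement about cycles. We first recall the objects which occur in that
statement, cf.\ [EZ], [EV]. For a complex manifold $Y$ and for a family
$\chi:\X\to B$, the absolute and relative Deligne complexes are
$$K_Y:=[\,\Z\to\OO_Y\to\Omega^1_Y\,],\qquad
K_{\X/B}:=[\,\Z\to\OO_\X\to\Omega^1_{\X/B}\,],$$
in degrees $0,1,2$. (We suppress powers of $2\pi i$.) The {\it Deligne group}
of a threefold is the hypercohomology group $D(X):=H^4(X,K_X)$. The
{\it relative Deligne group} $\D\to B$ is the complex manifold with fibers
$D(X_b)$ whose sheaf of holomorphic sections is $R^4\chi_*K_{\X/B}$. Its
formation commutes with base change. Since $H^4(X_b,\C)$ is of pure type
$(2,2)$, the projection $K_{\X/B}\to\Z$ gives an exact sequence of sheaves of
sections
$$0\to\J\to\D\to R^4\chi_*\Z\to0,$$
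where we have used $\V=R^3\chi_*[\OO_\X\to\Omega^1_{\X/B}]$. Thus $\D$ is
covered by the open sets $e+\J|_U$, where $e$ is a section of $\D$ over an
open set $U\subset B$.

Let $C$ be an analytic cycle of codimension $2$ on $Y$, with support $S$. Up
to shift, $K_Y$ is quasi-isomorphic to the cone of
$\Z\oplus\Omega_Y^{\ge2}\to\Omega_Y^\bullet$, and $H^3_S(Y,\C)=0$. So an
element of $H^4_S(Y,K_Y)$ is the same as a pair of classes, in $H^4_S(Y,\Z)$
and $H^4_S(Y,\Omega_Y^{\ge2})$, with equal images in $H^4_S(Y,\C)$. The
topological and the holomorphic fundamental classes of $C$ form such a pair.
Forgetting the support, we get the {\it cycle class} $\cl(C)\in H^4(Y,K_Y)$.
For $Y=X$ this is the {\it Abel-Jacobi map} from $1$-cycles to $D(X)$; on
cycles homologous to zero it agrees with that of Griffiths ([EZ], [EV, \S7]).

A {\it family of $1$-cycles} is a cycle $C$ of codimension $2$ on $\X$ which
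meets every fiber properly, in a $1$-cycle $C_b$. Each of the two fundamental
classes of $C$ restricts on $X_b$ to the corresponding class of $C_b$ ([BH]
for the first, [Ba] for the second), so $\cl(C)|_{X_b}=\cl(C_b)$. In other
words, the {\it normal function} $\nu(C):b\mapsto\cl(C_b)$ is the section of
$\D$ obtained from $\cl(C)$ by the natural map $K_\X\to K_{\X/B}$.

\begin{claim}{Lemma 2}
For every family $\X\to B$, the operator $\delta$ extends from $\J$ to an
additive operator $\delta:\D\to\Omega^1_B\otimes\LL$. The extension commutes
with base change, and $\delta\nu(C)=0$ for every family of $1$-cycles $C$.
\end{claim}

\Proof
The absolute and relative complexes differ only in degree $2$, so there is an
exact sequence
$$0\to\chi^*\Omega^1_B[-2]\to K_\X\to K_{\X/B}\to0.\leqno(6)$$
By the projection formula, $R^3\chi_*\chi^*\Omega^1_B=\Omega^1_B\otimes\LL$.
We take for $\delta$ the coboundary in the resulting exact sequence
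$$R^4\chi_*K_\X\longrightarrow R^4\chi_*K_{\X/B}
\stackrel{\delta}{\longrightarrow}\Omega^1_B\otimes\LL .$$
It commutes with base change, since pullback of forms maps (6) to the
corresponding sequence of the new family. It kills $\nu(C)$, since $\nu(C)$
comes from the term on the left.

We compare it with (1). Locally, a section of $\J$ is a sum of sections
$[f\gamma]$ with $f\in\OO_B$ and $\gamma$ flat. Represent $\gamma$ by a
\v Cech $3$-cocycle $c$ with constant coefficients. Then the $\OO_\X$-valued
cochain $fc$ is a cocycle of $K_{\X/B}$ which represents $[f\gamma]$. As a
cochain of $K_\X$, it has differential $\pm c\,df$. So the coboundary of
$[f\gamma]$ is $\pm df\otimes\bar\gamma$, with a universal sign, which we
absorb into the definition of $\delta$. This agrees with (1).
\QED

We return to a complete family $\X\to\M$, and put $\Dt:=\D\times_\M\Mt$. As
in \S1, we set $\theta:=\delta(\id_\D)$ and $\kappa:=\ker\theta$, and we
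define $\tau$ and $\sigma$ on $\Dt$ by (3). Formula (2) now holds for all
holomorphic maps $u:B\to\D$.

\begin{claim}{Theorem 2}
For a complete family of Calabi-Yau threefolds, $\kappa$ is a contact
structure on $\D$, and $(\Dt,\sigma=d\tau)$ is its symplectification.
Moreover:
\begin{itemize}
\item[{\rm(a)}] On $\J$ and $\Jt$, the structures $\kappa,\tau,\sigma$ are
those of Theorem 1.
\item[{\rm(b)}] The fibers of $\Dt\to\Mt$ are Lagrangian.
\item[{\rm(c)}] Let $B\to\M$ be any holomorphic map, and $C$ a family of
$1$-cycles in the pulled back family. Then $\nu(C):B\to\D$ is tangent to
$\kappa$. If $B\to\M$ is lifted to $\Mt$, then $\tau$ and $\sigma$ pull back
to zero under $\nu(C):B\to\Dt$.
\end{itemize}
\end{claim}

\Proof
Part (a) holds because the new $\delta$ extends the old one. Part (c) follows
from $\nu(C)^*\theta=\delta\nu(C)=0$.

Let $e$ be a section of $\D$ over $U\subset\M$. By Lemma 1 we have
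$\delta e=\delta w$ for a section $w$ of $\E$. Replacing $e$ by $e-[w]$ does
not change the open set $e+\J|_U$, so we may assume that $\delta e=0$. The
translation $t:\J|_U\to e+\J|_U$ by $e$ then satisfies
$$t^*\theta=\delta(e\circ\pi+\id_\J)=\pi^*\delta e+\delta(\id_\J)
=\theta|_\J .$$
So $(\D,\theta)$ is locally isomorphic, over $\M$, to $(\J,\theta)$, and the
remaining assertions follow from Theorem 1.
\QED

\Remarks
(1) Theorems 1 and 2 are Theorems 3 and 5 of [DM1], and part (c) for cycles
homologous to zero is their Theorem 4. Multivalued normal functions are
included, because the map $B\to\M$ is arbitrary. If the parameter space of the
cycles is singular, one applies (c) to its smooth locus.

(2) Donagi and Markman transport the structure from $\J$ to $\D$ by local
sections of the form $e=\nu(C)$. These satisfy $\delta e=0$, so the two
constructions agree on $\D$. Ours does not require any class in $H^4(X,\Z)$
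to be algebraic.

(3) One can take the coboundary of (6) as the definition of $\delta$ from the
outset. Formula (1) is then the \v Cech computation in Lemma 2. The
restriction of $\delta$ to $\E$ is, up to sign, the coboundary of
$$0\to\chi^*\Omega^1_B\to\Omega^1_\X\to\Omega^1_{\X/B}\to0,$$
whose extension class is the Kodaira-Spencer class. This replaces the results
of Griffiths quoted in \S1. Beyond the definitions of the objects involved,
both theorems then rest on the sequence (6) and Serre duality.

\medskip
The coordinates (4) also make visible a theorem of Griffiths [G2], which is
deduced in [DM1] from isotropy.

\begin{claim}{Corollary}
In the situation of {\rm(c)}, if $B\to\M$ is a submersion, then $\nu(C)$ is
locally constant on its fibers.
\end{claim}

\Proof
Write $\nu(C)$ locally in the coordinates (4), translated by a section $e$
with $\delta e=0$. Then $dz=-\sum p_i\,dq_i$ on $B$, and the $q_i$ are part of
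a coordinate system on $B$. So $z$ is locally a function of $q$ alone, and so
are the $p_i=-\partial z/\partial q_i$.
\QED

\bigskip
\centerline{\bf REFERENCES}
\medskip

\begin{list}{}{\setlength{\leftmargin}{55pt}\setlength{\labelwidth}{48pt}
\renewcommand{\makelabel}[1]{[#1]\hfil}}

\item[Ba] D. Barlet: {\it Familles analytiques de cycles et classes
fondamentales relatives}, in Fonctions de plusieurs variables complexes IV,
LNM {\bf 807}, Springer (1980), 1-24.

\item[Be1] F. Beck: {\it Hitchin and Calabi-Yau integrable systems via
variations of Hodge structures}, arXiv:1707.05973.

\item[Be2] F. Beck: {\it Aspects of Calabi-Yau integrable and Hitchin
systems}, SIGMA {\bf 15} (2019), 001.

\item[BG] R. Bryant and P. Griffiths: {\it Some observations on the
infinitesimal period relations for regular threefolds with trivial canonical
bundle}, in Arithmetic and Geometry, vol.\ II, Birkh\"auser (1983), 77-102.

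\item[BH] A. Borel and A. Haefliger: {\it La classe d'homologie fondamentale
d'un espace analytique}, Bull. Soc. Math. France {\bf 89} (1961), 461-513.

\item[Bo] F. Bogomolov: {\it Hamiltonian K\"ahler manifolds}, Soviet Math.
Dokl. {\bf 19} (1978), 1462-1465.

\item[C] H. Clemens: {\it Cohomology and obstructions II: Curves on
$K$-trivial threefolds}, arXiv:math/0206219.

\item[dAM] P.L. del Angel and S. M\"uller-Stach: {\it Picard-Fuchs equations,
integrable systems and higher algebraic $K$-theory}, arXiv:math/0207196.

\item[DM1] R. Donagi and E. Markman: {\it Cubics, integrable systems, and
Calabi-Yau threefolds}, arXiv:alg-geom/9408004.

\item[DM2] R. Donagi and E. Markman: {\it Spectral covers, algebraically
completely integrable Hamiltonian systems, and moduli of bundles}, in
Integrable Systems and Quantum Groups, LNM {\bf 1620}, Springer (1996), 1-119.

\item[EV] H. Esnault and E. Viehweg: {\it Deligne-Beilinson cohomology}, in
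Beilinson's Conjectures on Special Values of $L$-Functions, Perspectives in
Math. {\bf 4}, Academic Press (1988), 43-91.

\item[EZ] F. El Zein and S. Zucker: {\it Extendability of normal functions
associated to algebraic cycles}, in Topics in Transcendental Algebraic
Geometry, Ann. of Math. Studies {\bf 106}, Princeton (1984).

\item[F] D. Freed: {\it Special K\"ahler manifolds}, Commun. Math. Phys.
{\bf 203} (1999), 31-52.

\item[G1] P.A. Griffiths: {\it Periods of integrals on algebraic manifolds,
II}, Amer. J. Math. {\bf 90} (1968), 805-865.

\item[G2] P.A. Griffiths: {\it On the periods of certain rational integrals
I, II}, Ann. of Math. {\bf 90} (1969), 460-541.

\item[KO] N. Katz and T. Oda: {\it On the differentiation of De Rham
cohomology classes with respect to parameters}, J. Math. Kyoto Univ. {\bf 8}
(1968), 199-213.

\item[Ti] G. Tian: {\it Smoothness of the universal deformation space of
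compact Calabi-Yau manifolds and its Petersson-Weil metric}, in Mathematical
Aspects of String Theory, World Scientific (1987), 629-646.

\item[To] A. Todorov: {\it The Weil-Petersson geometry of the moduli space of
$SU(n\ge3)$ (Calabi-Yau) manifolds, I}, Commun. Math. Phys. {\bf 126} (1989),
325-346.

\item[Z] S. Zucker: {\it Generalized intermediate Jacobians and the theorem
on normal functions}, Invent. Math. {\bf 33} (1976), 185-222.

\end{list}

\end{document}
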